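\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Ch}{\mathbf{Ch}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Conc}{Con_c}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Var}{\mathbf{Var}}
\DeclareMathOperator{\crita}{crit}
\newcommand{\crit}[2]{\crita(#1;#2)}

\begin{document}

\title[Congruence classes and interpretations]{Congruence classes and interpretations between varieties of algebras}
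\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a variety $\cV$ of algebras, let $\Conc\cV$ be the class of compact congruence semilattices of its members. Let $\cW$ be residually small, or finitely generated and congruence-modular, and let $\cV$ be any variety with a constant. We prove that $\Conc\cV\subseteq\Conc\cW$ if and only if some functor $\cV\to\cW$ preserves congruence lattices. This functor can be taken to be an interpretation defined by equations. For such varieties, this solves a problem of Gillibert and answers a question of Gillibert and Wehrung. The statement fails for some locally finite congruence-permutable $\cW$.

We then identify the interpretation in several classical cases. For varieties of groups, loops, or rings with $\cV$ locally nilpotent, and for arbitrary varieties of algebras over an infinite field, $\Conc\cV\subseteq\Conc\cW$ holds exactly when $\cV$ is term equivalent to a subvariety of $\cW$.
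\end{abstract}

\maketitle

\section{Introduction}

Let $\Con A$ be the congruence lattice of an algebra $A$, and let $\Conc A$ be the $(\vee,0)$-semilattice of its compact elements. The \emph{compact congruence class} $\Conc\cV$ of a variety $\cV$ consists of the isomorphic copies of the semilattices $\Conc A$ with $A\in\cV$. The \emph{critical point} $\crit{\cV}{\cW}$ is the least size of a member of $\Conc\cV-\Conc\cW$, with the value $\infty$ when $\Conc\cV\subseteq\Conc\cW$.

P. Gillibert computes in \cite{G2} critical points between varieties generated by subspace lattices, extending work of M. Plo\v s\v cica \cite{Pl}. The upper bounds come from a diagram in $\cV$ whose congruence semilattices cannot be lifted in $\cW$. More generally, a containment of congruence classes gives liftings of diagrams indexed by suitable posets, such as finite lattices \cite{G1,GW}. For lattice varieties, Gillibert \cite{G3} deduces that $\Conc\cV\subseteq\Conc\cW$ forces $\cV$ to lie in $\cW$ or in its dual, provided that each simple member of $\cW$ has a prime interval. For other algebras there is the dichotomy of \cite{G4}: under finiteness assumptions, the critical point is at most $\aleph_2$ or equal to $\infty$. That result does not say what relation between the varieties produces the value $\infty$.

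Two forms of this question have been raised. Gillibert and F. Wehrung \cite[Section~1-1.1]{GW} ask to what extent a containment between the ranges of two functors can be made functorial. In the open problem that closes \cite{G3}, Gillibert suggests that, for many structures besides lattices, containment of congruence classes might be expressible by some kind of interpretability. Our main result, proved in Section~\ref{S:Int}, gives both conclusions.

\medskip\noindent\textbf{Main Theorem.}
\emph{Let $\cV$ be a variety with a constant. Let $\cW$ be a variety that is residually small, or finitely generated and congruence-modular. Then $\Conc\cV\subseteq\Conc\cW$ if and only if there is a functor $\Phi\colon\cV\to\cW$ with $\Conc\circ\,\Phi\cong\Conc$. Moreover, $\Phi$ can be taken to be an equational interpretation \textup(Definition~\ref{D:int}\textup).}
\medskip

No finiteness condition or congruence identity is imposed on $\cV$, and adjoining a constant to $\cV$ does not change $\Conc\cV$. The theorem lifts all diagrams at once, group actions included. Section~\ref{S:Ex} shows that neither the constant nor the assumption on $\cW$ can be dropped.

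In Section~\ref{S:Nil} we determine $\Phi$ on nilpotent algebras. For groups, loops, and rings with $\cV$ locally nilpotent, and for all varieties of algebras over an infinite field, the containment holds if and only if $\cV$ is term equivalent to a subvariety of $\cW$. Here $\cW$ need not satisfy the assumption of the Main Theorem. For instance, a variety of real Lie algebras is determined by the ideal lattices of its members. We do not know whether term equivalence also accounts for every containment between finitely generated varieties of groups.

We rely on the indiscernibles of A. Ehrenfeucht and A. Mostowski \cite{EM} and M. Morley \cite{Mo}, viewed as functors on chains as in M. Makkai and R. Par\'e \cite{MP}. They give liftings that depend on a linear ordering of the generators. The main step, Lemma~\ref{L:forget}, removes this dependence. Section~\ref{S:Nil} uses the classical coding of homomorphisms by their graphs, which goes back to von Neumann and Baer. It also transports operations along a natural bijection, as B. Plotkin and G. Zhitomirski do in \cite{PZ}.

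\section{Basic concepts}

Algebras are nonempty and their operations are finitary. A variety \emph{has a constant} if its type contains a nullary symbol; we then fix one and call it $0$. The variety $\cV_*$ is obtained from $\cV$ by adding a nullary symbol subject to no new identity. We write $\Var(A)$ for the variety generated by $A$, and $F(X)$ for the free algebra of $\cV$ on a set $X$. A map $q\colon X\to A$ extends to a homomorphism $\overline q\colon F(X)\to A$. Throughout, $\lambda$ is an infinite cardinal bounding the sizes of the types of $\cV$ and $\cW$.

The category $\Ch$ has all chains as objects, the empty one included, and order-embeddings as morphisms. An integer $n$ is identified with the chain $\{0,\dots,n-1\}$.

For a homomorphism $f$, the map $\Con f$ sends a congruence to the congruence generated by its image. The largest congruence sent to zero is $\ker f$. If $f$ is onto, then $\Con f$ maps the filter above $\ker f$ isomorphically onto the congruence lattice of the target.

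Let $\vec A$ and $\vec B$ be functors from one category to $\cV$ and $\cW$, respectively. We say that $\vec B$ \emph{lifts} $\vec A$ if there is a natural isomorphism $\xi\colon\Con\circ\vec A\to\Con\circ\vec B$. Using $\Conc$ instead of $\Con$ gives the same notion. In that case
\begin{equation}\label{E:ker}
\xi(\ker\vec Af)=\ker\vec Bf,\quad\text{for every arrow }f.
\end{equation}
A functor $\cV\to\cW$ is \emph{congruence-preserving} if it lifts the identity functor of $\cV$.

\begin{lemma}\label{L:quot}
Suppose that $\vec B$ lifts $\vec A$ by means of $\xi$, and let $\rho\colon\vec A\to\vec A'$ be a natural transformation with surjective components. Then the algebras $B'_c=B_c/\xi_c(\ker\rho_c)$, with the induced maps, lift $\vec A'$.
\end{lemma}

\begin{proof}
For $f\colon c\to d$ we have $(\Con\vec Af)(\ker\rho_c)\subseteq\ker\rho_d$. Applying $\xi$, we see that $\vec Bf$ induces a homomorphism $B'_c\to B'_d$. If $\pi_c\colon B_c\to B'_c$ is the projection, there is a unique isomorphism $\xi'_c$ with $\xi'_c\circ\Con\rho_c=\Con\pi_c\circ\xi_c$. The family $\xi'$ is natural because $\xi$ is natural and each $\Con\rho_c$ is onto.
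\end{proof}

\begin{definition}\label{D:int}
Suppose that we are given
\begin{enumerate}
\item a set $T$ of symbols, each with a finite arity;
\item for all $e,e'\in T$, a finite set $\Sigma_{e,e'}(\vec x,\vec y)$ of equations in the type of $\cV$, where the lengths of $\vec x$ and $\vec y$ are the arities of $e$ and $e'$;
\item for each $k$-ary operation symbol $g$ of $\cW$, a map $g^T\colon T^k\to T$, such that the arity of $g^T(e_1,\dots,e_k)$ is the sum of the arities of the $e_i$.
\end{enumerate}
For $A\in\cV$, let $T[A]$ be the set of formal expressions $e[\vec a]$, where $e\in T$ and $\vec a$ is a tuple from $A$ of the right length, with the operations
\[
g(e_1[\vec a_1],\dots,e_k[\vec a_k])=g^T(e_1,\dots,e_k)[\vec a_1\cdots\vec a_k].
\]
Put $e[\vec a]\sim e'[\vec b]$ if $\Sigma_{e,e'}(\vec a,\vec b)$ holds in $A$. These data form an \emph{equational interpretation} $\Phi\colon\cV\to\cW$ if, for every $A\in\cV$, the relation $\sim$ is a congruence and the algebra $\Phi A=T[A]/{\sim}$ belongs to $\cW$.
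\end{definition}

The set $T$ may be infinite. Term reducts and matrix powers are equational interpretations. So is the Boolean power of a fixed algebra, viewed as a function of the Boolean algebra.

Homomorphisms preserve equations, so the rule $e[\vec a]\mapsto e[f\vec a]$ makes every equational interpretation a functor. This functor is \emph{finitary} in the following sense: it preserves surjections, and each element of $\Phi A$ comes from $\Phi A_0$ for some finitely generated subalgebra $A_0$ of $A$.

Call $\cW$ \emph{congruence-bounded} if, for each lattice $L$, there is a bound on the cardinalities of the algebras $B\in\cW$ with $\Con B\cong L$.

\begin{lemma}\label{L:bounded}
Residually small varieties, and finitely generated congruence-modular varieties, are congruence-bounded.
\end{lemma}

\begin{proof}
Suppose that the blocks of the monoliths of all subdirectly irreducible members of $\cW$ have at most $\kappa$ elements, where $\kappa$ is infinite. Let $B\in\cW$. For each completely meet-irreducible $\theta\in\Con B$, with upper cover $\theta^*$, choose a map $B/\theta\to\kappa$ that is one-to-one on each block of $\theta^*/\theta$. These maps separate the elements of $B$, because a congruence $\theta$ maximal with $(a,b)\notin\theta$ satisfies $(a,b)\in\theta^*$. Hence $\card B\le\kappa^{\card\Con B}$.

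Such a $\kappa$ exists if $\cW$ is residually small. Now let $\cW$ be finitely generated and congruence-modular. Let $B\in\cW$ be subdirectly irreducible, with monolith $\mu$, and let $\nu$ be the centralizer of $\mu$. By \cite[Theorem~10.1]{FM}, $B/\nu$ is finite, so we may assume that $\mu\subseteq\nu$. Then $\mu$ is abelian, and a difference term is a Mal'cev operation on each $\mu$-block. Thus every reflexive compatible relation contained in $\mu$ is a congruence.

Fix $(a,b)\in\mu$ with $a\ne b$. It follows that $\mu$ is the set of pairs $(t(a,\vec u),t(b,\vec u))$, where $t$ is a term. As $[\mu,\nu]=0$, the element $t(b,\vec u)$ is determined by $t$, by $t(a,\vec u)$, and by the $\nu$-blocks of the entries of $\vec u$. So each $\mu$-block has at most $\lambda$ elements.
\end{proof}

\section{Interpretations from containments of congruence classes}\label{S:Int}

The following consequence of the Erd\H os--Rado Theorem is due to Morley \cite{Mo}; see also \cite[Proposition~1.6]{Ca}.

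\begin{proposition}\label{P:Morley}
Let $\kappa=\beth_{(2^\lambda)^+}$, and let $(x_\alpha)_{\alpha<\kappa}$ be a sequence in a structure $M$ whose language has at most $\lambda$ symbols. Some elementary extension of $M$ contains an indiscernible sequence $(y_n)_{n<\omega}$ such that each $(y_0,\dots,y_n)$ has the same type as $(x_{\alpha_0},\dots,x_{\alpha_n})$ for some $\alpha_0<\dots<\alpha_n$.
\end{proposition}

We first lift the free algebras on ordered sets of generators.

\begin{lemma}\label{L:EM}
Assume that $\cV$ has a constant and that $\Conc\cV\subseteq\Conc\cW$. Then the functor $F\colon\Ch\to\cV$ has a lifting $E\colon\Ch\to\cW$ such that every element of $E(I)$ has the form $E(u)(e)$, with $n<\omega$, $u\colon n\to I$ in $\Ch$, and $e\in E(n)$.
\end{lemma}

\begin{proof}
Let $X=\kappa$ be as in Proposition~\ref{P:Morley}. Put $A=F(X)$ and $S=\Conc A$. Choose $B\in\cW$ and identify $\Conc B$ with $S$. Form a structure $M$ whose three sorts are the algebra $A$, the algebra $B$, and the semilattice $S$. Add a predicate for $X$, the maps $\delta\colon A^2\to S$ and $\delta'\colon B^2\to S$ giving principal congruences, and Skolem functions.

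Every elementary substructure $N=(A_N,B_N,S_N,X_N)$ of $M$ has the following properties.
\begin{enumerate}
\item[(a)] The algebra $A_N$ is free on $X_N$ in $\cV$, and $B_N\in\cW$.
\item[(b)] The maps $\delta$ and $\delta'$ induce isomorphisms $\Conc A_N\cong S_N\cong\Conc B_N$.
\end{enumerate}
Indeed, each $a\in A_N$ is the value of some term at a tuple from $X$, hence at a tuple from $X_N$. Likewise each element of $S_N$ is a finite join of values of $\delta$ on $A_N$. An inequality $\delta(a,b)\le\bigvee_{i<n}\delta(a_i,b_i)$ holds if and only if there is a Mal'cev chain for it in $A$. The existence of a chain of a given shape is first-order, so for parameters in $A_N$ the chain can be found in $A_N$. The same arguments apply to $B_N$. Both (a) and (b) pass to directed unions.

Apply Proposition~\ref{P:Morley} to the elements of $X$. For a chain $I$, let $N(I)$ be the Skolem hull of an indiscernible sequence indexed by $I$, whose increasing tuples have the types of those of $(y_n)$. We identify that sequence with $I$. Then $N$ is a functor on $\Ch$, and $N(I)$ is the directed union of the $N(J)$ for finite $J\subseteq I$. Each such $N(J)$ is isomorphic to an elementary substructure of $M$. So $N(I)$ satisfies (a) and (b), and $I\mapsto B_{N(I)}$ lifts $I\mapsto A_{N(I)}$.

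Let $\rho_I\colon A_{N(I)}\to F(I)$ fix $I$ and send $X_{N(I)}-I$ to $0$. To prove that $\rho$ is natural, we must show that $N(j)(z)\notin I'$ whenever $j\colon I\to I'$ and $z\in X_{N(I)}-I$. Write $z=t(\vec\imath\,)$, for a Skolem term $t$ and a tuple $\vec\imath$ from $I$, and suppose that $t(j\vec\imath\,)=i'\in I'$. As $N(j)$ is one-to-one, $i'\notin j(I)$. Insert a new point $i''$ immediately above $i'$. Indiscernibility gives $t(j\vec\imath\,)=i''$ too, a contradiction.

Lemma~\ref{L:quot}, applied to $\rho$, now yields $E$.
\end{proof}

Until Theorem~\ref{T:main}, we fix such a functor $E$ and a natural isomorphism $\xi\colon\Con\circ F\to\Con\circ E$. For a chain $I$, an algebra $A\in\cV$, and a map $q\colon I\to A$, we put
\[
{\equiv_q}=\xi_I(\ker\overline q),\qquad B_q=E(I)/{\equiv_q}.
\]
If $q$ is onto, then $\xi_I$ induces an isomorphism $\Con A\to\Con B_q$. We call $A$ \emph{$E$-bounded} if there is a bound on $\card B_q$ as $q$ ranges over all surjections from chains onto $A$.

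\begin{lemma}\label{L:res}
Let $j\colon J\to I$ in $\Ch$, let $q\colon I\to A$, and let $e,e'\in E(J)$. Then $e\equiv_{qj}e'$ if and only if $E(j)(e)\equiv_qE(j)(e')$.
\end{lemma}

\begin{proof}
A congruence $\alpha$ of $F(J)$ lies below $\ker\overline{qj}$ if and only if $(\Con F(j))(\alpha)$ lies below $\ker\overline q$. Transfer this equivalence by $\xi$, and apply it to the congruence generated by $(e,e')$.
\end{proof}

The next lemma says that the class of $E(u)(e)$ depends on the values of $q$ along $u$, and not on the position of $u$ in the chain.

\begin{lemma}\label{L:forget}
Assume that $\cV$ is generated by a class $\cK$ of $E$-bounded algebras. Let $A\in\cV$, let $q\colon I\to A$, and let $u,v\colon n\to I$ be order-embeddings with $qu=qv$. Then $E(u)(e)\equiv_qE(v)(e)$ for all $e\in E(n)$.
\end{lemma}

\begin{proof}
First let $A\in\cK$. The pointwise maximum $w$ of $u$ and $v$ is an order-embedding with $qw=qu$. We can pass from $u$ to $w$, and from $v$ to $w$, by changing one value at a time, starting from the last. All the intermediate maps are order-embeddings with the same composite with $q$. So we may assume that $u$ and $v$ differ only at $k$, with $u(k)<v(k)$. By Lemma~\ref{L:res}, we may also assume that $I=u(n)\cup v(n)$. The points $u(k)$ and $v(k)$ are then adjacent, and $q$ takes the same value $a$ at both.

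Suppose that $E(u)(e)\not\equiv_qE(v)(e)$, and let $\mu$ be any infinite cardinal. Replace the two points by a copy of $\mu$, all of whose points receive the value $a$. Then append a linearly ordered copy of $A$, mapped identically to $A$. We obtain a chain $I'$ and a surjection $q'\colon I'\to A$.

For $\alpha<\mu$, let $u_\alpha\colon n\to I'$ send $k$ to $\alpha$ and agree with $u$ elsewhere. If $\alpha<\beta<\mu$, there is $j\colon I\to I'$ in $\Ch$ with
\[
ju=u_\alpha,\qquad jv=u_\beta,\qquad q'j=q.
\]
By Lemma~\ref{L:res}, the elements $E(u_\alpha)(e)$ have pairwise distinct classes in $B_{q'}$. Thus $\card B_{q'}\ge\mu$. As $\mu$ is arbitrary, $A$ is not $E$-bounded, a contradiction.

Now let $A$ be arbitrary. Regard $Y=q(I)$ as a set of free generators, and let $p\colon I\to F(Y)$ be the map given by $q$. Then $pu=pv$ and $\ker\overline p\subseteq\ker\overline q$. Since $\cK$ generates $\cV$, the homomorphisms $h$ from $F(Y)$ to members of $\cK$ separate points. The isomorphism $\xi_I$ preserves arbitrary meets, hence
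\[
\bigcap_h{\equiv_{hp}}\;=\;{\equiv_p}\;\subseteq\;{\equiv_q}.
\]
By the first case, the pair $(E(u)(e),E(v)(e))$ belongs to the left hand side.
\end{proof}

\begin{proposition}\label{P:int}
If $\cV$ is generated by $E$-bounded algebras, then there is a con\-gru\-ence-preserving equational interpretation $\Phi\colon\cV\to\cW$.
\end{proposition}

\begin{proof}
Let the symbols of arity $n$ be the elements of $E(n)$. Given $e_i\in E(n_i)$ for $1\le i\le k$, put $n=n_1+\dots+n_k$ and cut the chain $n$ into consecutive intervals of sizes $n_1,\dots,n_k$. Let $\tilde e_i\in E(n)$ be the image of $e_i$ along the $i$th interval. Define
\[
g^T(e_1,\dots,e_k)=g(\tilde e_1,\dots,\tilde e_k).
\]
For $k=2$, the congruence of $E(n)$ generated by $(\tilde e_1,\tilde e_2)$ corresponds under $\xi_n$ to a compact congruence of $F(n)$. Take for $\Sigma_{e_1,e_2}$ a finite set of pairs of terms generating the latter.

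Let $A\in\cV$. Order $A$ linearly, order $I=\omega\times A$ lexicographically, and let $q\colon I\to A$ be the projection. Every tuple $\vec a\colon n\to A$ can be written $qu$, with $u\colon n\to I$ in $\Ch$. By Lemma~\ref{L:forget}, the rule
\[
e[\vec a]\longmapsto E(u)(e)/{\equiv_q}
\]
defines a map $T[A]\to B_q$, which is onto by Lemma~\ref{L:EM}. For finitely many tuples, we can take their embeddings to be the consecutive parts of a single embedding. This shows that the map is a homomorphism. Together with Lemma~\ref{L:res}, it also shows that $e_1[\vec a]$ and $e_2[\vec b]$ have the same image if and only if $\tilde e_1\equiv_{\vec a\vec b}\tilde e_2$, that is, if and only if $\Sigma_{e_1,e_2}(\vec a,\vec b)$ holds. So $\sim$ is a congruence, and $\Phi A\cong B_q$ belongs to $\cW$.

Let $\zeta_A\colon\Con A\to\Con\Phi A$ be the isomorphism induced by $\xi_I$. For $r\colon n\to A$, let $\pi_r\colon E(n)\to\Phi A$ be the homomorphism $e\mapsto e[r]/{\sim}$. Writing $r=qu$ and using the naturality of $\xi$ at $u$, we get
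\[
\zeta_A\circ\Con\overline r=\Con\pi_r\circ\xi_n.
\]
For a homomorphism $f\colon A\to A'$ we have $\Phi f\circ\pi_r=\pi_{fr}$, whence
\[
\Con\Phi f\circ\zeta_A\circ\Con\overline r=\Con\pi_{fr}\circ\xi_n
=\zeta_{A'}\circ\Con f\circ\Con\overline r.
\]
Every compact congruence of $A$ is in the range of some $\Con\overline r$, and all these maps preserve joins. Therefore $\zeta$ is natural.
\end{proof}

By Lemma~\ref{L:bounded}, the following result contains the Main Theorem.

\begin{theorem}\label{T:main}
Let $\cV$ be a variety with a constant, generated by a class $\cK$, and let $\cW$ be a variety. Assume that for each $A\in\cK$ there is a bound on the cardinalities of the algebras $B\in\cW$ with $\Con B\cong\Con A$. The following are equivalent:
\begin{enumerate}
\item $\Conc\cV\subseteq\Conc\cW$.
\item There is a congruence-preserving functor $\cV\to\cW$.
\item There is a congruence-preserving equational interpretation $\cV\to\cW$.
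\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (3) implies (2), and (2) implies (1). Assume (1) and take $E$ from Lemma~\ref{L:EM}. If $q$ maps onto $A$, then $\Con B_q\cong\Con A$. So the members of $\cK$ are $E$-bounded, and Proposition~\ref{P:int} gives (3).
\end{proof}

A variety $\cW$ is \emph{strongly congruence-proper} if each finite lattice is the congruence lattice of only finitely many members of $\cW$ up to isomorphism, all of them finite. Every finitely generated variety of finite type that omits the tame congruence theory types $\mathbf1$ and $\mathbf5$ has this property (see \cite{G4}).

\begin{corollary}\label{C:dich}
Let $\cV$ and $\cW$ be locally finite varieties, with $\cW$ strongly con\-gru\-ence-proper. Exactly one of the following holds:
\begin{enumerate}
\item $\crit{\cV}{\cW}\le\aleph_2$.
\item There is a congruence-preserving equational interpretation $\cV_*\to\cW$.
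\end{enumerate}
\end{corollary}

\begin{proof}
The main theorem of \cite{G4} states that (1) fails if and only if $\Conc\cV\subseteq\Conc\cW$. Apply Theorem~\ref{T:main} to $\cV_*$ and the class of its finite members.
\end{proof}

\section{Containments without a functor}\label{S:Ex}

The constant is needed in Theorem~\ref{T:main}. Sets and pointed sets have the same congruence lattices. However, a cyclic permutation of a three-element set permutes the atoms of its congruence lattice cyclically, and no automorphism of a three-element pointed set does so.

The cardinality bound is needed as well.

\begin{proposition}
There are congruence-permutable varieties $\cV$ and $\cW$, of finite types with constants, such that $\cV$ is finitely generated, $\cW$ is locally finite, and $\Conc\cV\subseteq\Conc\cW$, but no functor $\cV\to\cW$ is congruence-preserving.
\end{proposition}

\begin{proof}
We use two-sorted algebras with a constant in each sort. Passing to the product of the sorts turns them into ordinary algebras, without changing homomorphisms or congruence lattices. The algebras are triples $(M,L,q)$, where $M$ is a vector space over $\FF_2$, $L$ belongs to a discriminator variety, and $q\colon L\to M$ is any map. A congruence is a pair $(N,\beta)$, where $N$ is a subspace, $\beta\in\Con L$, and $q(l)-q(l')\in N$ for all $(l,l')\in\beta$.

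Let $\cD$ be generated by the chains with bounds $0<1$, endowed with the meet, the bounds, and the ternary discriminator. This variety is locally finite, and by J\'onsson's Lemma its subdirectly irreducible members are exactly those chains, which are simple. Let $\cW$ consist of all triples with $L\in\cD$.

Let $A=(M_0,L_0,q_0)$, where $M_0=\FF_2^2$ and $L_0=M_0\sqcup\{1\}$. The operations of $L_0$ are only the discriminator and the constants $0$ and $1$. The map $q_0$ is the identity on $M_0$ and sends $1$ to $0$. Put $\cV=\Var(A)$. Both varieties have a Mal'cev term in each sort.

Let $(M,L,q)\in\cV$. We look for a member of $\cW$ with the same congruence lattice, and we may assume that $L$ is nontrivial. By \cite[Section~IV.9]{BS}, $L$ is a Boolean product of simple algebras over a Boolean space $X$. Its congruences are the relations $\beta_J$, for $J$ an ideal of clopen sets, where two elements are related if the set on which they differ belongs to $J$.

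Order the set $L$ linearly, with bounds $0$ and $1$, and let $L'\in\cD$ be the algebra of locally constant maps from $X$ to this chain. Its congruences $\beta'_J$ are described in the same way. Define $p\colon L'\to L$ by patching, that is, $p(f)(x)=f(x)(x)$. Then $p$ maps $\beta'_J$ into $\beta_J$. Conversely, a pair $(l,l')\in\beta_J$ is the image of $(f,f')\in\beta'_J$, where $f$ is constant with value $l$, while $f'$ has the value $l'$ where $l$ and $l'$ differ and the value $l$ elsewhere. Hence $\Con(M,L',qp)\cong\Con(M,L,q)$.

The lattice $\Con A$ is the diamond $M_3$ with a new largest element, and $A$ has an automorphism of order three that permutes its atoms cyclically. A congruence-preserving functor would give $B=(M,L,q)\in\cW$ with $\Con B\cong\Con A$, and an automorphism $g\ne\id$ of $B$ with $g^3=\id$.

As $\Con B$ is not a subspace lattice, $L$ is nontrivial. The lattice $\Con L$ is isomorphic to the filter above $(M,0)$, so it has a unique coatom. Being semisimple, $L$ is therefore simple, hence a chain, and $(M,0)$ contains all proper congruences of $B$. If $N$ is the span of $q(L)$, then $(N,L\times L)$ is a congruence not contained in $(M,0)$, so $N=M$. An automorphism of finite order of a chain is trivial. Thus $g$ fixes $L$ and $q(L)$ pointwise, and $g=\id$, a contradiction.
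\end{proof}

\section{Congruence classes of varieties of groups and algebras}\label{S:Nil}

In this section, $\cV$ and $\cW$ are congruence-permutable and \emph{pointed}, that is, $\{0\}$ is always a subalgebra. In each variety we fix a Mal'cev term $m$ and put $x+y=m(x,0,y)$. Rings and algebras over a field need not be associative or unital.

We recall some commutator theory from \cite[Chapters~4, 5, and~7]{FM}. Call a subalgebra $N$ of $A$ \emph{central} if the map
\[
\sigma\colon N\times A\to A,\qquad(n,a)\mapsto n+a,
\]
is a homomorphism. Then $\theta_N=\{(n+a,a)\mid n\in N,\ a\in A\}$ is the congruence generated by $N\times N$, and $n\mapsto n+a$ is a bijection from $N$ onto the block of $a$. We write $A/N$ for $A/\theta_N$. The $\theta_N$ are exactly the central congruences of $A$. Central congruences remain central in subalgebras and homomorphic images. An algebra is \emph{nilpotent} if finitely many central quotients reduce it to a point, and $\cV$ is \emph{locally nilpotent} if its finitely generated members are nilpotent.

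An algebra $D$ is \emph{abelian} if it is central in itself, or equivalently, if the diagonal is a block of a congruence of $D\times D$. The abelian members of $\cV$ form a variety term equivalent to a variety of modules. We write $A_\ab$ for the largest abelian quotient of $A$, and we put $C=F(1)_\ab$.

We say that $\cV$ is \emph{term equivalent to a subvariety of $\cW$} if terms of $\cV$ can be assigned to the operation symbols of $\cW$ so that each $A\in\cV$ becomes an algebra $A^\circ\in\cW$ with the same term operations as $A$. This implies $\Conc\cV\subseteq\Conc\cW$. So does an equivalence of categories between $\cV$ and a subvariety of $\cW$.

The first lemma is well known.

\begin{lemma}\label{L:gen}
If $A$ is nilpotent and a subalgebra $S$ maps onto $A_\ab$, then $S=A$.
\end{lemma}

\begin{proof}
By induction on the nilpotency class, $S$ maps onto $A/N$ for some central $N$. So $\sigma\colon N\times S\to A$ is onto. Let $\theta$ be the image under $\sigma$ of the kernel of the projection $N\times S\to N$. Then $A/\theta$ is abelian, so $S$ maps onto it. By permutability, the $\theta$-block of $0$ is $S$. Hence $S=A$.
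\end{proof}

For nilpotent algebras, the bound required in Section~\ref{S:Int} is automatic.

\begin{lemma}\label{L:nil}
If $\cV$ is generated by nilpotent algebras and $\Conc\cV\subseteq\Conc\cW$, then there is a congruence-preserving equational interpretation $\cV\to\cW$.
\end{lemma}

\begin{proof}
A nilpotent algebra $B$ has at most $\lambda+\card\Con B$ elements. Indeed, a central subalgebra $N$ is the union of its one-generated subalgebras, these give distinct congruences, and $\card B=\card N\cdot\card(B/N)$. Take $E$ from Lemma~\ref{L:EM}. By Proposition~\ref{P:int}, it suffices to show that $B_q$ is nilpotent whenever $q\colon I\to A$ is onto and $A$ is nilpotent.

Let $N$ be central in $A$, with projection $\pi\colon A\to A/N$. By induction, we need only prove that the kernel of $B_q\to B_{\pi q}$ is central. In $N\times A$, let $\alpha$ and $\beta$ be the kernels of the projections onto $A$ and $N$, and let $\gamma=\ker\sigma$. Then
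\[
\alpha\wedge\beta=\alpha\wedge\gamma=0,\qquad\beta\vee\gamma=1,\qquad\alpha\vee\gamma=\ker\pi\sigma.
\]
Extend $i\mapsto(0,q(i))$ to a surjection $r$ from a chain containing $I$ onto $N\times A$. Let $\alpha'$, $\beta'$, $\gamma'$ be the corresponding congruences of $B_r$. We get
\[
[\alpha',1]=[\alpha',\beta']\vee[\alpha',\gamma']=0.
\]
The image of $\alpha'$ in $B_r/\gamma'=B_{\sigma r}$ is the kernel of $B_{\sigma r}\to B_{\pi\sigma r}$, which is therefore central. By Lemma~\ref{L:res}, $B_q$ embeds into $B_{\sigma r}$, and that kernel restricts to the kernel of $B_q\to B_{\pi q}$.
\end{proof}

In the next two lemmas, $\Phi\colon\cV\to\cW$ is a finitary congruence-preserving functor, with natural isomorphism $\zeta$. By \eqref{E:ker}, $\Phi$ preserves embeddings. For a subalgebra $N$ of $A$, we regard $\Phi N$ as a subalgebra of $\Phi A$.

\begin{lemma}\label{L:Phi}
The following assertions hold.
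\begin{enumerate}
\item The functor $\Phi$ preserves finite products.
\item If $N$ is central in $A$, then $\Phi\sigma$ is the map $(n,a)\mapsto n+a$, the subalgebra $\Phi N$ is central in $\Phi A$, and $\Phi(A/N)=\Phi A/\Phi N$.
\item On abelian algebras, $\Phi$ is additive, full, and faithful. If $D$ is abelian, then so is $\Phi D$, and every subalgebra of $\Phi D$ is $\Phi N$ for a subalgebra $N$ of $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Trivial algebras are preserved, as their congruence lattices are trivial. The maps from $\Phi(A\times A')$ to $\Phi A$ and $\Phi A'$ are onto. Their kernels are complementary by \eqref{E:ker}, and they permute.

(2) The homomorphism $\Phi\sigma\colon\Phi N\times\Phi A\to\Phi A$ sends $(n,0)$ to $n$ and $(0,a)$ to $a$. Since $(n,a)=m((n,0),(0,0),(0,a))$, it sends $(n,a)$ to $n+a$. The naturality of $\zeta$ at the inclusion $N\to A$ gives $\zeta(\theta_N)=\theta_{\Phi N}$.

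(3) Everything except fullness and faithfulness follows from (2), as each congruence of an abelian algebra is $\theta_N$ for a unique subalgebra $N$. Let $D$ and $D'$ be abelian. Assign to $f\colon D\to D'$ the congruence $(\Con\langle\id,f\rangle)(1)$ of $D\times D'$ determined by its graph. This is a bijection onto the set of complements of the kernel of the projection to $D$. The same holds for $\Phi D$ and $\Phi D'$. By naturality, $\zeta$ sends the congruence assigned to $f$ to the one assigned to $\Phi f$. Hence $f\mapsto\Phi f$ is bijective.
\end{proof}

Let $\cV_c$ be the subvariety of $\cV$ consisting of the algebras of nilpotency class at most $c$. For algebras over a field, we define $\cV_c$ instead by the vanishing of all products of more than $c$ elements. In either case $\cV_1$ consists of the abelian algebras, and $\bigcup_c\cV_c$ consists of the nilpotent ones. Let $F_c(n)$ be the free algebra of $\cV_c$ on $n$ generators.

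Since $\Phi$ preserves surjections, any $h_1\in\Phi C$ extends to a sequence $h_c\in\Phi F_c(1)$ in which $h_{c+1}$ is mapped to $h_c$. Such a sequence defines maps
\[
\eta_A\colon A\to\Phi A,\qquad a\mapsto(\Phi\hat a)(h_c),\qquad\text{for }A\in\cV_c,
\]
where $\hat a\colon F_c(1)\to A$ sends the generator to $a$. These maps do not depend on $c$, and they are natural in the nilpotent algebra $A$.

\begin{lemma}\label{L:eta}
Assume that $\Phi C$ is free on the single generator $h_1$ in $\Var(\Phi C)$. Let $A\in\cV$ be nilpotent. Then $\eta_A$ is bijective. The algebra $A^\circ\in\cW$, obtained by transporting the operations of $\Phi A$ to $A$, has the same congruences as $A$. Every generating subset of $A$ generates $A^\circ$.
\end{lemma}

\begin{proof}
By naturality, $\eta$ commutes with finite products. By Lemma~\ref{L:Phi}(2),
\begin{equation}\label{E:add}
\eta(n+a)=\eta(n)+\eta(a),\quad\text{whenever $n$ lies in a central subalgebra}.
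\end{equation}
The map $\eta_C$ is the composite of the bijections $C\to\End C\to\End\Phi C\to\Phi C$, the last being evaluation at $h_1$. So each $\eta_{C^k}$ is bijective. Every finitely generated abelian algebra has the form $C^k/N$. As $\Phi$ is finitary, it follows that $\eta_D$ is onto for all abelian $D$.

Let $a,b\in C^k$ be such that $\eta(a)$ and $\eta(b)$ have the same image in $\Phi(C^k/N)$. Since $\Phi N=\eta(N)$, there is $n\in N$ with $\eta(a)=\eta(n)+\eta(b)=\eta(n+b)$, whence $a=n+b$. Thus $\eta_D$ is one-to-one for finitely generated abelian $D$, and so for all abelian $D$.

If $N$ is central in a nilpotent algebra $A$, then by \eqref{E:add} the map $\eta_A$ sends each $\theta_N$-block bijectively onto a $\theta_{\Phi N}$-block. It induces $\eta_{A/N}$ on the blocks. By induction, $\eta_A$ is bijective.

By \eqref{E:ker}, the congruences of $\Phi A$ are the kernels of the maps $\Phi A\to\Phi(A/\theta)$. So $\Con A^\circ=\Con A$, and the quotients of $A^\circ$ are the algebras $D^\circ$ for $D$ a quotient of $A$. As $D\times D$ and $D^\circ\times D^\circ$ have the same congruences, $D$ is abelian if and only if $D^\circ$ is. Hence $(A^\circ)_\ab=(A_\ab)^\circ$. This algebra has the same subalgebras as $A_\ab$, namely the blocks of $0$ under its congruences. Finally, $A^\circ$ is nilpotent by Lemma~\ref{L:Phi}(2), so the last assertion follows from Lemma~\ref{L:gen}.
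\end{proof}

\begin{theorem}\label{T:nil}
Let $\cV$ and $\cW$ be pointed congruence-permutable varieties, with $\cV$ locally nilpotent.
\begin{enumerate}
\item Suppose that each of $\cV$ and $\cW$ is a variety of groups, of loops, or of rings. Then $\Conc\cV\subseteq\Conc\cW$ if and only if $\cV$ is term equivalent to a subvariety of $\cW$.
\item Suppose that $\cV$ and $\cW$ are locally finite. Then $\Conc\cV\subseteq\Conc\cW$ if and only if $\cV$ is equivalent, as a category, to a subvariety of $\cW$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume the containment, and take $\Phi$ from Lemma~\ref{L:nil}.

Suppose first that the hypothesis of Lemma~\ref{L:eta} holds. The algebras $F(n)$ are nilpotent. Assign to each $n$-ary operation symbol of $\cW$ a term representing its value in $F(n)^\circ$ at the free generators. Homomorphisms between nilpotent members of $\cV$ preserve the transported operations, so these terms define $A^\circ$ for every nilpotent $A$. As $\cV$ is locally nilpotent, they turn every member of $\cV$ into a member of $\cW$. The free generators of $F(n)$ generate $F(n)^\circ$, so every term of $\cV$ can be expressed by the new operations. This is a term equivalence.

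(1) The abelian algebras are here just abelian groups. The group $\Phi C$ has the same subgroup lattice as the cyclic group $C$. It is thus a finitely generated abelian group with a distributive subgroup lattice, hence cyclic. So the hypothesis of Lemma~\ref{L:eta} holds.

(2) The algebra $\Phi C$ is abelian with finitely many congruences, so it is finitely generated, hence finite. The free algebra on one generator in $\Var(\Phi C)$ embeds into a finite power of $\Phi C$. By Lemma~\ref{L:Phi}(3), it is $\Phi P_0$ for some finite abelian $P_0\in\cV$. A surjection $C^n\to P_0$ splits after applying $\Phi$, so it splits. There is also a surjection $\Phi P_0^k\to\Phi C$. It has the form $\Phi f$, and $(\Con f)(1)=1$, so $f\colon P_0^k\to C$ is onto.

Write $P_0$ as the image of an idempotent endomorphism of $C^n=F(n)_\ab$. Lift it to an endomorphism of the finite algebra $F(n)$, and let $P$ be the image of an idempotent power of the lift. Then $P$ is finite and projective, and $P_\ab\cong P_0$. The $k$ components of $f$ lift to maps $P\to F(1)$, whose images generate $F(1)$ by Lemma~\ref{L:gen}.

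Thus $P$ is a finitely generated projective generator of $\cV$. Consequently $\cV$ is equivalent to a variety $\cV'$ in which $P$ becomes the free algebra on one generator \cite{ARV,McK}. The assumptions on $\cV$ pass to $\cV'$, and $\Phi$ becomes a finitary congruence-preserving functor on $\cV'$. There $P_0$ plays the role of $C$, so the hypothesis of Lemma~\ref{L:eta} holds. Hence $\cV'$ is term equivalent to a subvariety of $\cW$.
\end{proof}

The two varieties in (1) may be of different kinds, as in the Lazard correspondence between groups and Lie rings. In (2), term equivalence would be too much to ask: consider the modules over $\FF_2$ and over the ring of $2\times2$ matrices over $\FF_2$.

Over an infinite field, no nilpotency assumption is needed.

\begin{theorem}\label{T:field}
Let $\cV$ and $\cW$ be varieties of algebras over an infinite field $K$. Then $\Conc\cV\subseteq\Conc\cW$ if and only if $\cV$ is term equivalent to a subvariety of $\cW$. The term equivalence can be chosen to keep the addition, to twist the scalars by an automorphism of $K$, and to have a product of the form
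\[
x\circ y=a\,xy+b\,yx,\quad\text{with }a,b\in K.
\]
\end{theorem}

\begin{proof}
Assume the containment, with $\cV$ nontrivial. As $K$ is infinite, the free algebras of $\cV$ are graded by multidegree. So $\cV$ is generated by nilpotent algebras, and $C$ is one-dimensional. Take $\Phi$ from Lemma~\ref{L:nil}. The algebra $\Phi C$ is abelian and simple, hence one-dimensional; let $h_1$ be a nonzero element. By Lemma~\ref{L:Phi}(3), the rule $\Phi(r\,\id_C)=\tau(r)\,\id_{\Phi C}$ defines an automorphism $\tau$ of $K$.

For $r\in K^\times$, let $g_r$ be the automorphism of $F_c(n)$ that multiplies each generator by $r$. By Lemma~\ref{L:Phi}(2), the filtration by degree gives a filtration of $\Phi F_c(n)$, on whose $d$th factor $\Phi g_r$ acts as $\tau(r)^d$. Choose $r$ with $r^d\ne r$ for $2\le d\le c$. The eigenspace of $\Phi g_r$ for $\tau(r)$ then maps isomorphically onto the first factor, $\Phi C^n$. All the $g_s$ commute, so this eigenspace equals
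\[
U_{c,n}=\{u\in\Phi F_c(n)\mid(\Phi g_s)(u)=\tau(s)u\text{ for all }s\in K^\times\}.
\]
Let $h_c$ be the element of $U_{c,1}$ lying over $h_1$. By uniqueness, $h_{c+1}$ is mapped to $h_c$. Define $\eta$ from this sequence; Lemma~\ref{L:eta} applies.

Let $x$ and $y$ be the generators of $F_c(2)$, and let $r,s\in K$. The homomorphism $F_c(1)\to F_c(2)$ determined by $rx+sy$ commutes with the scalings, so $\eta(rx+sy)\in U_{c,2}$. The equality
\[
\eta(rx+sy)=\tau(r)\eta(x)+\tau(s)\eta(y)
\]
holds in $\Phi C^2$, therefore it holds in $U_{c,2}$. By naturality, every $\eta_A$ is $\tau$-semilinear. It follows that the transported product is $K$-bilinear.

The element $w(x,y)=x\circ y$ of $F_c(2)$ thus satisfies $w(rx,sy)=rs\,w(x,y)$. So it has bidegree $(1,1)$, and $w=a\,xy+b\,yx$ for scalars $a$ and $b$ that can be read off at $c=2$. These formulas turn the nilpotent members of $\cV$ into members of $\cW$. The nilpotent members generate $\cV$, so the same holds for all members.

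Finally, $x$ and $y$ generate $F_2(2)^\circ$. Comparing bidegrees, we find that $xy$ is a linear combination of $x\circ y$ and $y\circ x$ in $F_2(2)$, hence in $F(2)$. So the original operations can be recovered from the new ones.
\end{proof}

\begin{corollary}
Let $K$ be an infinite field with no nontrivial automorphism, such as $\mathbb Q$ or $\mathbb R$. For varieties $\cV$ and $\cW$ of Lie algebras over $K$,
\[
\crit{\cV}{\cW}=\infty\quad\text{if and only if}\quad\cV\subseteq\cW.
\]
\end{corollary}

\begin{proof}
In Theorem~\ref{T:field} we get $x\circ y=r[x,y]$ with $r=a-b$. If $r\ne0$, then $x\mapsto rx$ is an isomorphism $A^\circ\to A$. If $r=0$, then $\cV$ is abelian and $A^\circ=A$. In both cases $A\in\cW$. The converse is trivial.
\end{proof}

Our last application lifts a group action. It uses the Schreier property of finite simple groups, and so depends on their classification.

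\begin{corollary}
Let $S$ be a finite simple group, and let $\cW$ be a finitely generated variety of groups. If $S\notin\cW$, then $\crit{\Var(S)}{\cW}\le\aleph_2$.
\end{corollary}

\begin{proof}
Otherwise, Corollary~\ref{C:dich} shows that $\Conc\Var(S)\subseteq\Conc\cW$. Theorem~\ref{T:main} then gives a finitary congruence-preserving functor $\Phi\colon\Var(S)\to\cW$. The group $\Phi S$ is simple, hence finite. If $S$ is abelian, then $\Phi S$ is abelian and $\End\Phi S\cong\End S$, so $S\cong\Phi S\in\cW$.

Suppose that $S$ is not abelian. A minimal nonabelian subgroup of $S$ is solvable, by the Miller--Moreno Theorem, so it has an abelian normal subgroup $D$ that is not central in it. The group $S$ acts on $\Phi S$ through the images of its inner automorphisms. By Lemma~\ref{L:Phi}(3), some element acts nontrivially on $\Phi D$. Thus $S$ embeds into $\Aut\Phi S$. The outer automorphism group of $\Phi S$ is solvable, so $S$ embeds into the inner automorphism group, which belongs to $\cW$. In both cases $S\in\cW$, a contradiction.
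\end{proof}

\end{document}
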